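\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{axodraw}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.6in}
\begin{center}
{\LARGE \bf Scotogenic Model with $O(2)_D$ Gauge Symmetry\\
and Invisibly Annihilating\\
Self-Interacting Dark Matter\\}
\end{center}
\vspace{1.2in}
\begin{abstract}
The scotogenic model with a light $U(1)_D$ gauge boson suffers from radiative kinetic mixing, and its self-interacting regime is excluded by the cosmic microwave background. We remove both defects in a renormalizable model with dark gauge group $O(2)_D$. Kinetic mixing and the vector and dipole couplings of dark matter to ordinary matter vanish to all orders. The loop which generates Majorana neutrino masses also lets a light scalar decay to neutrinos, and the stable dark photon annihilates into this scalar. An explicit example has the thermal relic abundance, $\sigma/M>1.8~{\rm cm^2/g}$ at 30 km/s, and $\Delta N_{\rm eff}\simeq0.02$. We estimate that at most $10^{-10}$ of its annihilation energy becomes visible.
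\end{abstract}

\newpage
\baselineskip 24pt

In a scotogenic model~\cite{Ma06}, the particles which give neutrinos their mass in one loop also supply the dark matter (DM). Ma, Picek, and Radov\v ci\'c (MPR)~\cite{MPR} charged these particles under a gauged $U(1)_D$. They added to the standard model (SM) two scalar doublets $\eta_{1,2}$ of charges $\pm1$, three Dirac singlets $N_k$ of charge 1, and a scalar singlet $\zeta$ which breaks the symmetry at a low scale. The lightest fermion $N_1$ is a thermal relic, and a light dark photon $\gamma_D$ gives it the self-interactions favored by dwarf galaxies~\cite{TYZ,KTY}.

For constant scalar fields, the couplings $-\nu_i[(h_1)_{ki}\bar N_{kR}\eta_1^0+(h_2)_{ki}N_{kL}\eta_2^0]$ give the seesaw mass $-\sum_k[(h_1)_{ki}(h_2)_{kj}+(i\leftrightarrow j)]\eta_1^0\eta_2^0/M_k$. Restoring the loop momentum and contracting the scalars gives
\begin{equation}
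({\cal M}_\nu)_{ij}=-\sum_k\frac{[(h_1)_{ki}(h_2)_{kj}+(i\leftrightarrow j)]M_k}{16\pi^2}
\int_0^\infty\frac{x\,dx\,G_{12}(x)}{x+M_k^2},
\label{loop}
\end{equation}
where $G_{12}=\langle\eta_1^0\eta_2^0\rangle$ is the Euclidean propagator at $p^2=x$. In the MPR model it comes from the term $(\Phi^\dagger\eta_1)(\Phi^\dagger\eta_2)$, with $\Phi$ the SM Higgs doublet. Our normalization agrees with that of Ref.~\cite{Hagedorn}, where the version with a global symmetry is studied in detail.

The light dark photon raises two difficulties. The charged scalars mix it with the photon~\cite{Holdom,mixing} by an amount
\begin{equation}
|\epsilon|=\frac{e g_D}{48\pi^2}\left|\ln\frac{m^2_{\eta_1^+}}{m^2_{\eta_2^+}}\right|.
\end{equation}
For $g_D=0.1$, the value $10^{-10}$ considered by MPR requires a cancellation to one part in $10^6$. Moreover, the annihilation of $N_1$ is s-wave and Sommerfeld enhanced. If the mediators decay visibly, the cosmic microwave background (CMB) excludes the self-interacting region~\cite{Bringmann}.

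Three remedies are closest to ours.
\begin{itemize}
\item Dark charge conjugation can make the vector mediator stable~\cite{Ma17}. The dark Higgs boson then decays to electrons, so the CMB bound returns. The analysis of Ref.~\cite{Duerr}, which has no neutrino mass, also finds up to $\Delta N_{\rm eff}\simeq0.27$ at nucleosynthesis.
\item The vector may decay to neutrinos through a flavored gauge symmetry~\cite{KYY,HV}. Loops then induce mixing with the photon. The branching fraction to $e^+e^-$ is about $2\times10^{-5}$ for $L_\mu-L_\tau$~\cite{Escudero}, and $10^{-3}$ at the reference couplings of Ref.~\cite{KYY}. The latter also give a nucleon cross section of about $7\times10^{-48}~{\rm cm^2}$, now above the LZ limit~\cite{LZ}.
\item The gauge force may be replaced by a scalar which decays to neutrinos~\cite{dilepton,Maniatis}. The dilepton models~\cite{dilepton}, including a scotogenic one, need light right-handed neutrinos. Three of these contribute $\Delta N_{\rm eff}\geq0.14$ if they were ever in equilibrium.
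\end{itemize}

Here we keep the gauge force, the Majorana neutrinos, and the DM of the MPR model, and we add no massless particle. Dark charge conjugation is taken from Ref.~\cite{Ma17}, the light dilepton from Ref.~\cite{dilepton}, and the idea of a loop-induced scalar coupling to neutrinos from the radiative Type II seesaw~\cite{typeII}. What is new, to our knowledge, is a loop which respects dark charge conjugation and provides both the neutrino mass and an invisible outlet for the energy of the dark sector.

Such an outlet is necessary. Suppose an exact unitary internal symmetry forbids kinetic mixing by reversing $\gamma_D$ and fixing the SM gauge fields. The fermion masses are nondegenerate, and the quark and lepton mixing matrices connect all families. Up to an electromagnetic gauge transformation, the symmetry therefore acts on quarks by a common phase and on leptons by a common sign. Every SM state of zero baryon number and integer spin is then invariant, so $\gamma_D$ cannot decay to SM particles. Its thermal population must instead annihilate into something lighter.

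The dark Higgs boson cannot pass this energy on to neutrinos. The operators $(\nu\phi^0)^2$ and $|\zeta|^2(\nu\phi^0)^2$ have the same quantum numbers, so its natural coupling to neutrinos is $m_\nu\langle\zeta\rangle/\Lambda^2$. This is below $10^{-15}$ for $\langle\zeta\rangle=0.1$ GeV and loop masses $\Lambda=100$ GeV. We therefore add a light scalar $S$ with lepton number, together with two heavy singlets $s_{1,2}$ which connect it to the loop. The fields are listed in Table 1.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|ccccc}
 & $N_{1,2,3}$ & $\eta_1,\eta_2$ & $s_1,s_2$ & $\zeta$ & $S$\\ \hline
$SU(2)_L\times U(1)_Y$ & $(1,0)$ & $(2,1/2)$ & $(1,0)$ & $(1,0)$ & $(1,0)$\\
$U(1)_D$ & $1$ & $1,-1$ & $1,-1$ & $3$ & $0$\\
lepton number $L$ & $0$ & $-1$ & $-1$ & $0$ & $-2$
\end{tabular}
\end{center}
\caption{Fields beyond the SM. The charge 3 for $\zeta$ is one of the options in Ref.~\cite{MPR}.}
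\end{table}

The dark gauge group is $O(2)_D=U(1)_D\rtimes C$, where
\begin{equation}
C:\quad \gamma_D\to-\gamma_D,\quad \eta_1\leftrightarrow\eta_2,\quad s_1\leftrightarrow s_2,\quad
N_{kL}\leftrightarrow (N_{kR})^c,\quad \zeta\leftrightarrow\zeta^*,
\end{equation}
and all other fields are invariant. It has no anomaly, because all its fermions have invariant masses. The mass matrix of the $N_k$ is symmetric and can be diagonalized without changing $C$. The Yukawa couplings obey $h_1=h_2\equiv h$.

Lepton number is broken only by a term linear in $S$. Since this term has dimension one, it requires no other $L$-violating counterterm. The scalar potential is
\begin{eqnarray}
V&=&V_0+\Big\{\mu\,[(\Phi^\dagger\eta_1)s_1^*+(\Phi^\dagger\eta_2)s_2^*]+\mu'Ss_1^*s_2^*\nonumber\\
&&\qquad+\,\kappa S\,[(\eta_1^\dagger\Phi)s_2^*+(\eta_2^\dagger\Phi)s_1^*]-\tau S+H.c.\Big\},
\label{V}
\end{eqnarray}
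with $\mu$ and $\tau$ real. To specify $V_0$, let $n_1$, $n_2$, $n_S$, $n_\zeta$ be the net numbers of the fields $(\eta_1,s_1)$, $(\eta_2,s_2)$, $S$, $\zeta$ in a monomial. Invariance requires
\begin{equation}
n_1-n_2+3n_\zeta=0,\qquad n_1+n_2+2n_S=0.
\end{equation}
Hence $n_\zeta$ is even, and with at most four fields $n_\zeta=0$ and $n_1=n_2=-n_S$. The terms with $n_S=\pm1$ and the only other cubic term are displayed in Eq.~(\ref{V}). Thus $V_0$ consists of the mass terms and the quartic terms with all $n$'s zero. Among them are $\lambda_{\zeta S}|\zeta|^2|S|^2$, $\lambda_{\Phi\zeta}|\Phi|^2|\zeta|^2$, and $\lambda_{\Phi S}|\Phi|^2|S|^2$. The MPR term $(\Phi^\dagger\eta_1)(\Phi^\dagger\eta_2)$ is absent.

Let $\langle\phi^0\rangle=v/\sqrt2$ with $v=246$ GeV, and $\zeta=(u+\rho)/\sqrt2$. The dark photon has mass $m_D=3g_Du$, and $O(2)_D$ breaks to $S_3=Z_3\rtimes C$. The $Z_3$ keeps $N_1$ stable, and it remains a Dirac fermion. The field $S$ has a positive squared mass and the small induced value $w=\langle S\rangle\simeq\tau/m_S^2$. The symmetries have three exact consequences.
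\begin{enumerate}
\item The dark photon is odd under $C$, whereas $\rho$, $S$, and all SM fields are even. It therefore has no kinetic or mass mixing with the photon or $Z$, and it is stable.
\item The bilinears $\bar N_1\gamma^\mu N_1$, $\bar N_1\sigma^{\mu\nu}N_1$, and $\bar N_1\sigma^{\mu\nu}\gamma_5N_1$ are odd, so they cannot multiply any SM operator. The DM has no millicharge, charge radius, dipole moment, or vector coupling to the $Z$ or to quarks. In particular, the magnetic moment which constrains the model of Ref.~\cite{Hagedorn} is absent.
\item For $\tau=0$ and $m_S<m_\mu$, every SM final state in $S$ decay contains two antineutrinos. The amplitudes for $S\to e^+e^-$ and $S\to\gamma\gamma$ are therefore proportional to $w$.
\end{enumerate}

\begin{figure}[htb]
\begin{center}
\begin{picture}(360,120)(0,0)
\ArrowLine(80,10)(125,10)
\ArrowLine(125,10)(180,10)
\ArrowLine(180,10)(235,10)
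\ArrowLine(280,10)(235,10)
\DashCArc(180,10)(55,0,180){3}
\DashLine(141,49)(118,72){3}
\DashLine(219,49)(242,72){3}
\DashLine(180,65)(180,97){3}
\Text(102,0)[]{$\nu_i$}
\Text(258,0)[]{$\nu_j$}
\Text(153,0)[]{$N_R$}
\Text(207,0)[]{$N_L$}
\Text(118,33)[]{$\eta_1^0$}
\Text(243,33)[]{$\eta_2^0$}
\Text(157,70)[]{$s_1$}
\Text(204,70)[]{$s_2$}
\Text(112,80)[]{$\phi^0$}
\Text(250,80)[]{$\phi^0$}
\Text(180,106)[]{$S$}
\end{picture}
\end{center}
\caption{The loop responsible for both neutrino mass and $S$ decay. The diagrams proportional to $\kappa$ have $S$ and one $\phi^0$ at the same vertex.}
\end{figure}

We now evaluate the loop of Fig.~1. Each pair $(\eta_a^0,s_a)$ has diagonal squared masses $m_\eta^2$, $m_s^2$ and off-diagonal entry $\mu v/\sqrt2$. Its propagators are
\begin{equation}
G_{\eta\eta}=\frac{x+m_s^2}{P},\qquad G_{\eta s}=-\frac{\mu v}{\sqrt2P},\qquad
P=(x+m_\eta^2)(x+m_s^2)-\frac{\mu^2v^2}{2}.
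\end{equation}
One insertion of $S$ from Eq.~(\ref{V}) gives
\begin{equation}
G_{12}=-S\left[\mu'G_{\eta s}^2+\sqrt2\,\kappa v\,G_{\eta\eta}G_{\eta s}\right]
=-S\,\frac{\mu v^2}{2}\,\frac{\mu\mu'-2\kappa(x+m_s^2)}{P^2}.
\end{equation}
Inserting this in Eq.~(\ref{loop}), we obtain the interaction $-\frac12g_{ij}S\nu_i\nu_j+H.c.$, with the finite coefficient
\begin{equation}
g_{ij}=\frac{\mu v^2}{16\pi^2}\sum_kh_{ki}h_{kj}M_k\int_0^\infty
\frac{x\,[\mu\mu'-2\kappa(x+m_s^2)]\,dx}{(x+M_k^2)P^2}.
\label{g}
\end{equation}
The same matrix determines the neutrino masses and the $S$ width,
\begin{equation}
{\cal M}_\nu=g\,w,\qquad
\Gamma(S\to\bar\nu\bar\nu)=\frac{m_S}{32\pi}\sum_kg_k^2,\qquad g_k=\frac{m_k}{w}.
\label{master}
\end{equation}
Lepton number allows only $S$ times a function of $|S|^2$ to multiply $\nu\nu$. The relation between mass and coupling thus survives all loops of heavy particles, up to powers of $w$ and $m_S$ over the heavy masses. Small neutrino masses now reflect a small $w$, and do not require a long-lived $S$.

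As an example, take $m_\eta=m_s=m_{\eta^+}=M_2=M_3\equiv m$ and $\mu'=0$. Using $\int_0^\infty x\,dx/(x+m^2)^4=1/6m^4$, the two heavy fermions give
\begin{equation}
g_{ij}=-\frac{\kappa\mu v^2}{48\pi^2m^3}\sum_{k=2,3}h_{ki}h_{kj}
\left[1+O\!\left(\frac{\mu^2v^2}{m^4}\right)\right].
\end{equation}
We choose $m=\mu=1$ TeV and $\kappa=-0.5$, for which the correction is 2\%. Let $U$ be the lepton mixing matrix, and set $h_{ki}=\sqrt{a_k}\,U_{ik}^*$ with $a_3=0.01$ and $a_2=0.173\,a_3$. Then
\begin{equation}
g_3=6.4\times10^{-7},\qquad w=78~{\rm keV},\qquad m_3=0.050~{\rm eV},\qquad m_2=0.0087~{\rm eV},
\end{equation}
which fits the oscillation data~\cite{NuFit} with normal ordering. We take $\sum_i|h_{1i}|^2=10^{-6}$. The heavier dark particles then decay promptly to $N_1$, whose own contribution to Eq.~(\ref{g}) is negligible.

The large $\mu$ does not destabilize the vacuum. Let $R=\sum_a(|\eta_a|^2+|s_a|^2)$, and let $V_0$ contain $R\,(m_0^2+\lambda_a|\Phi|^2+\lambda_b|S|^2)$, with its other terms in the heavy fields nonnegative. The $\mu$ and $\kappa$ terms are bounded below by $-R\,|\Phi|(\mu+|\kappa||S|)$. The heavy fields therefore vanish at the global minimum if $\mu^2<4m_0^2(\lambda_a-\kappa^2/4\lambda_b)$, which holds for $\lambda_a=\lambda_b=0.5$.

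The two doublets contribute equally to $\mu\to e\gamma$~\cite{Hagedorn}:
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{3\alpha}{64\pi G_F^2m^4}
\Big|2\sum_kh_{ke}^*h_{k\mu}F(M_k^2/m^2)\Big|^2,\qquad F(0)=\frac16,\quad F(1)=\frac1{12}.
\end{equation}
With $|U_{e2}U_{\mu2}|\leq0.5$ and $|U_{e3}U_{\mu3}|\leq0.122$, this is below $1.0\times10^{-13}$ for all phases. The present limit is $1.5\times10^{-13}$~\cite{MEG}.

We turn to the relic abundance. The DM annihilates to $\gamma_D\gamma_D$ and, through a virtual dark photon, to $\zeta\zeta^*$. The two s-wave rates~\cite{Duerr,KYY} add up to
\begin{equation}
\sigma v_r=\frac{\pi\alpha_D^2}{M_1^2}+\frac{9\pi\alpha_D^2}{4M_1^2},\qquad \alpha_D=\frac{g_D^2}{4\pi}.
\end{equation}
A Dirac relic needs $\sigma v_r\simeq4.3\times10^{-26}~{\rm cm^3/s}$~\cite{Steigman}, so $\alpha_D\simeq1.9\times10^{-5}M_1/{\rm GeV}$. We complete the example with
\begin{eqnarray}
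&&M_1=42~{\rm GeV},\quad g_D=0.1,\quad u=75~{\rm MeV},\quad m_D=22.5~{\rm MeV},\nonumber\\
&&m_S=20~{\rm MeV},\quad m_\rho=70~{\rm MeV},\nonumber\\
&&\lambda_{\zeta S}=0.1,\quad \lambda_{\Phi\zeta}=4\times10^{-4},\quad |\lambda_{\Phi S}|\leq10^{-3}.
\label{bench}
\end{eqnarray}
These are renormalized low-energy values, and they give an invisible Higgs branching fraction below 0.3\%. This $\lambda_{\Phi\zeta}$ keeps the two sectors at one temperature down to about 0.5 GeV~\cite{Duerr}, well after $N_1$ freezes out. Below that temperature, $S\leftrightarrow\bar\nu\bar\nu$ maintains the contact, since Eq.~(\ref{master}) gives $S$ a lifetime of $8\times10^{-9}$ s.

The dark photons annihilate to $SS^*$ through $\rho$ exchange. The vertices are $2m_D^2g^{\mu\nu}/u$ and $\lambda_{\zeta S}u$, so the amplitude is $2\lambda_{\zeta S}m_D^2\,\varepsilon_1\!\cdot\!\varepsilon_2/(s-m_\rho^2)$. At threshold the spin average of $|\varepsilon_1\!\cdot\!\varepsilon_2|^2$ is $1/3$, and
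\begin{equation}
\sigma_Dv_r=\frac{\lambda_{\zeta S}^2m_D^2\sqrt{1-m_S^2/m_D^2}}{24\pi(4m_D^2-m_\rho^2)^2}
=3.7\times10^{-3}~{\rm GeV^{-2}}.
\end{equation}
The standard freeze-out formula~\cite{KT}, with $x_f\simeq30$ and $g_*=10.75$, gives a negligible remnant:
\begin{equation}
\Omega_Dh^2\simeq\frac{1.07\times10^9\,x_f~{\rm GeV^{-1}}}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_Dv_r}\simeq2\times10^{-7}.
\end{equation}

Any entropy left in the dark sector at neutrino decoupling ends up in neutrinos. In the approximation of instantaneous decoupling at $T_d=2.3$ MeV~\cite{BDM},
\begin{equation}
\Delta N_{\rm eff}=3\left[\left(1+\frac{s_D}{s_\nu}\right)^{4/3}-1\right],\qquad
s_D=\sum_i\frac{d_im_i^3}{2\pi^2}K_3\!\left(\frac{m_i}{T_d}\right),\qquad s_\nu=\frac{7\pi^2}{30}T_d^3,
\end{equation}
where $d_i=2,3,1$ for $S$, $\gamma_D$, $\rho$. The first two contribute 0.0076 and 0.0049 to $s_D/T_d^3$, and $\rho$ is negligible. Hence $\Delta N_{\rm eff}\simeq0.02$. Even $T_d=3$ MeV gives only 0.11, within the limit of 0.17~\cite{ACT}.

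Three phenomenological tests remain. The first is the size of the self-interaction. For $N_1\bar N_1$ scattering, with $k=M_1v_r/2$ and $y=m_Dr$, the s-wave equation is
\begin{equation}
\psi''+q^2\psi+b\,\frac{e^{-y}}{y}\,\psi=0,\qquad q=\frac{k}{m_D},\qquad b=\frac{\alpha_DM_1}{m_D}=1.485.
\end{equation}
Its phase shift $\delta$ can be bounded from both sides. The standing-wave Green's function obeys $|\sin(qy_<)\cos(qy_>)|/q\leq y_<$. The squared Hilbert--Schmidt norm of the symmetrized integral kernel is therefore at most
\begin{equation}
2b^2\int_0^\infty dy\,ye^{-y}\int_y^\infty dy'\,\frac{e^{-y'}}{y'}=b^2(2\ln2-1)<1.
\end{equation}
So $\tan\delta$ stays finite as the coupling is raised from zero to $b$, and $\delta<\pi/2$.

For the lower bound, note that the convex function $(e^{0.6y}-e^{-y})/y$ has its minimum, 1.454, near $y=1$. Hence $e^{-y}/y\geq1.45/(e^{1.6y}-1)$. The phase shift increases with the attraction, so $\delta$ exceeds the phase shift of this Hulth\'en potential. Its Jost function is~\cite{Newton}
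\begin{equation}
\prod_{n\geq1}\left[1-\frac{c}{n(n-iz)}\right],\qquad c=\frac{1.45\,b}{1.6^2}=0.841,\qquad z=\frac{2q}{1.6}.
\end{equation}
Every factor adds a positive phase. Keeping only the first gives
\begin{equation}
\arctan\frac{z}{1-c}-\arctan z<\delta<\frac\pi2 .
\end{equation}
At $v_r=30$ km/s we have $k=2.10$ MeV and $z=0.117$, so $\delta>0.517$. The scattering is nearly isotropic, since $q=0.09$. Half of all DM pairs are $N_1\bar N_1$, and therefore
\begin{equation}
\frac{\sigma}{M_1}\geq\frac{2\pi\sin^2\delta}{k^2M_1}>1.8~{\rm cm^2/g}.
\end{equation}
Unitarity limits this s-wave term to $7.4~{\rm cm^2/g}$. At the cluster velocity of 1000 km/s, the Born approximation is adequate. With $\xi=M_1v_r/m_D$, the transfer cross section~\cite{TYZ} is
\begin{equation}
\frac{\sigma_T}{M_1}=\frac{8\pi\alpha_D^2}{M_1^3v_r^4}\left[\ln(1+\xi^2)-\frac{\xi^2}{1+\xi^2}\right]\simeq10^{-3}~{\rm cm^2/g},
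\end{equation}
far below the cluster bound of about $0.1~{\rm cm^2/g}$~\cite{KTY}.

The second test is the CMB. Let $f$ be the fraction of the annihilation energy deposited in the plasma, and $B$ the Sommerfeld factor at recombination. The Planck bound~\cite{Planck} reads
\begin{equation}
\frac{fB\,\sigma v_r}{2M_1}<3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}},\qquad{\rm or}\qquad fB<0.6.
\label{cmb}
\end{equation}
The Hulth\'en approximation~\cite{Cassel} gives $B\simeq6b/\sin^2\!\sqrt{6b}\simeq400$, so a visibly decaying mediator would be excluded by two orders of magnitude. In our model the annihilation products are $\gamma_D$, which is stable, and $\rho$, which decays to $\gamma_D\gamma_D$ and $SS^*$. The fields $\rho$ and Re\,$S$ mix with the SM Higgs boson $H$ by the angles
\begin{equation}
\theta_\rho=\frac{\lambda_{\Phi\zeta}uv}{m_H^2}=4.7\times10^{-7},\qquad
|\theta_S|\simeq\frac{\sqrt2\,|\lambda_{\Phi S}|wv}{m_H^2}\lesssim2\times10^{-9}.
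\end{equation}
Using $\Gamma(\rho\to SS^*)=\lambda_{\zeta S}^2u^2\sqrt{1-4m_S^2/m_\rho^2}/16\pi m_\rho=0.013$ MeV, we find
\begin{eqnarray}
{\rm Br}(\rho\to e^+e^-)&<&\frac{\theta_\rho^2m_e^2m_\rho}{8\pi v^2\,\Gamma(\rho\to SS^*)}\simeq2\times10^{-22},\\
{\rm Br}({\rm Re}\,S\to e^+e^-)&=&\frac{4\theta_S^2m_e^2}{v^2\sum_kg_k^2}\lesssim2\times10^{-16}.
\end{eqnarray}

For the other visible channels we give order-of-magnitude estimates. The decays $S\to\bar\nu\bar\nu\gamma$ and $\bar\nu\bar\nu e^+e^-$ need operators of higher dimension, and are suppressed at least by $(m_S/M_1)^4<10^{-13}$. Annihilation to leptons through $\eta$ exchange has a relative rate below $(\sum_i|h_{1i}|^2)^2M_1^4/g_D^4m^4\simeq3\times10^{-14}$. Channels through a virtual Higgs boson or a closed $\eta$ loop are smaller still.

The largest effect is ordinary scattering of the emitted neutrinos on baryons. At recombination the baryon density is $330~{\rm cm^{-3}}$ and the Hubble length is $6\times10^{23}$ cm. The cross section below 42 GeV is at most about $4\times10^{-37}~{\rm cm^2}$. The product of these three numbers gives
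\begin{equation}
f\lesssim10^{-10}.
\end{equation}
This is five orders of magnitude below the visible fraction for $L_\mu-L_\tau$, and seven below that of Ref.~\cite{KYY}. Equation~(\ref{cmb}) is now satisfied for $B$ up to several times $10^9$, so the Sommerfeld resonances need not be avoided.

The third test is direct detection. Dark photon exchange with nuclei is absent to all orders, and the leading process is $\rho$ exchange. The self-energy of $N_1$ contains the term $-\alpha_Dm_D/2$. Differentiating with respect to $u$ gives the coupling $-3\alpha_Dg_D/2$ of $\rho$ to $N_1$. Its coupling to a nucleon is $\theta_\rho f_nm_n/v$, with $f_n\simeq0.3$. The cross section is largest at zero momentum transfer, where
\begin{equation}
\sigma_{\rm SI}\simeq\frac{m_n^2}{\pi m_\rho^4}\left(\frac{3\alpha_Dg_D}{2}\,\frac{\theta_\rho f_nm_n}{v}\right)^2\simeq2\times10^{-50}~{\rm cm^2}.
\end{equation}
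This is a hundred times below the LZ limit of $2.2\times10^{-48}~{\rm cm^2}$ near 40 GeV~\cite{LZ}.

The construction is not tied to the numbers in Eq.~(\ref{bench}). The DM abundance and self-interaction depend only on $g_D$, $M_1$, and $m_D$, whereas Eq.~(\ref{g}) does not involve $g_D$ or $m_D$. Other thermal solutions with $m_D>m_S\gtrsim20$ MeV can be completed in the same way.

Finally, supernovae explain why $w$ should be induced. If $L$ were broken spontaneously at the scale $u$, we would have $g_3m_S\sim10^{-8}$ MeV. This lies in the range from $10^{-9}$ to $10^{-7}$ MeV where the scalars leave the core and SN 1987A excludes them~\cite{Fiorillo}. Our example has $g_3m_S=1.3\times10^{-5}$ MeV, and a 100 MeV scalar decays within about 10 m. The stable dark photons escape only where their density is below about $1/(\sigma_Dv_rr)$. For $r=20$ km they carry an estimated $10^{43}$ to $10^{44}$ erg/s, against $10^{52}$ erg/s in neutrinos. The limits on escaping particles therefore do not apply. The evolution of a core containing trapped scalars is left open in Ref.~\cite{Fiorillo}, and we have not settled it.

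Two other limitations should be noted. The masses of $\rho$ and $S$ are not protected from the heavy scales, a problem which the light scalar of the MPR model shares. Also, invisible annihilation cannot produce the AMS-02 positron excess, so that part of the MPR proposal is given up. Its other goals, namely radiative Majorana masses and thermal DM which is stabilized and made self-interacting by one gauge symmetry, are here achieved with no tuning of kinetic mixing and in agreement with the CMB.

\end{document}
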